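\documentclass{amsart}
\usepackage{amsthm}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\TA}{\operatorname{TA}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cmcone}{\mbox{\rm CMC}-$1$}
\newcommand{\gO}{\mathbf{O}}
\newcommand{\gI}{\mathbf{I}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[CMC-1 surfaces of dual total curvature $8\pi$]{Mean curvature 1 surfaces
in hyperbolic 3-space with dual total curvature $8\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine all types of complete constant mean curvature $1$ surfaces in
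hyperbolic $3$-space with dual total absolute curvature at most $8\pi$. The two
types left undecided by Rossman, Umehara and Yamada do not occur. We also finish
the classification in genus zero. In genus one we show, with no symmetry
assumption, that the torus is rectangular and that the data have an explicit real
form, and we reduce the period problem to an equivalent system of real equations.
Every once-punctured rectangular torus carries infinitely many such surfaces, and
there are infinitely many families with two ends.
\end{abstract}
\maketitle

L\'opez \cite{Lopez} classified the complete minimal surfaces in $\R^3$ of total
absolute curvature at most $8\pi$. The only one of positive genus is the
Chen--Gackstatter surface, which is defined on the square torus.

For constant mean curvature $1$ (\cmcone) surfaces in hyperbolic space $H^3$, the
corresponding invariant is the dual total absolute curvature, which is $4\pi$
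times the degree of the hyperbolic Gauss map. Rossman, Umehara and Yamada
\cite{ruy} classified the surfaces for which it is at most $4\pi$, and divided
those for which it is $8\pi$ into finitely many types (see also the survey
\cite{survey}). They settled all but six of these types. One of the six consists
of trinoids. The irreducible trinoids had been classified in \cite{uy6}, and
Fujimori, Kawakami, Kokubu, Rossman, Umehara and Yamada \cite{trinoids} later
classified the reducible ones.

To our knowledge the other five types have remained open. For $\gI(-3)$ and
$\gI(-1,-1)$ it was not known whether any surface exists. For $\gO(-3,-3)$,
$\gI(-4)$ and $\gI(-2,-2)$ there were examples: deformations of minimal surfaces
\cite{ruy}, and the genus one catenoid cousins of Rossman and Sato \cite{rs}, whose
existence proof is computer-assisted.

This paper treats these five types. Our main tool is a monotonicity formula for
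the distance from the surface to a plane. It is a geometric form of Hille's Green
transform for second order equations \cite[Chapter~11]{Hille}. Applied along
suitable curves, it excludes the type $\gI(-3)$, and it forces the data of every
genus one surface to be real. On the other hand, L\'opez's uniqueness theorem fails
in $H^3$, even when the torus is fixed.

The results are stated in Section~\ref{sec:summary}, and Section~\ref{sec:prelim}
contains the background and the monotonicity formula. Genus zero is treated in
Section~\ref{sec:zero} and genus one in Section~\ref{sec:one}. New surfaces of genus
one are constructed in Section~\ref{sec:exist}. Appendix~\ref{app} states the
classical asymptotic formulas that we use.

\section{Summary of the results}\label{sec:summary}

We regard $H^3$ as the set of positive definite Hermitian $2\times2$ matrices of
determinant $1$. Let $f\colon M\to H^3$ be a complete conformal \cmcone{} immersion,
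with hyperbolic Gauss map $G$ and Hopf differential $Q$. We call $(G,Q)$ the
\emph{data} of $f$. The \emph{dual total absolute curvature} $\TA(f^\#)$ is the
spherical area of $G$, counted with multiplicity. When it is finite,
$M=\overline M\setminus\{p_1,\dots,p_n\}$ for a compact Riemann surface
$\overline M$, the data are meromorphic on $\overline M$, and
$\TA(f^\#)=4\pi\deg G$.

Let $d_j$ be the order of $Q$ at the end $p_j$. As in \cite{ruy}, $f$ has
\emph{type} $\gO(d_1,\dots,d_n)$ if $\overline M$ is a sphere, and type
$\gI(d_1,\dots,d_n)$ if $\overline M$ is a torus. The horosphere is given the type
$\gO(0)$.

\begin{theorem}\label{thm:types}
The types of complete \cmcone{} surfaces with $\TA(f^\#)\le8\pi$ are exactly those
in Table~{\rm\ref{tab}}. In particular, no such surface has type $\gI(-3)$ or
$\gI(-1,-1)$.
\end{theorem}

\begin{table}[ht]
\small
\begin{tabular}{|l||c|l|l|}
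\hline
Type & $\TA(f^\#)$ & Status & cf.\\
\hline\hline
$\gO(0)$ & $0$ & classified & \cite{ruy}\\
\hline
$\gO(-4)$, $\gO(-2,-2)$ & $4\pi$ & classified & \cite{ruy}\\
\hline
$\gO(-5)$, $\gO(-6)$, $\gO(-2,-2)$, & & & \\
$\gO(-1,-4)$, $\gO(-2,-3)$, $\gO(-2,-4)$, & $8\pi$ & classified & \cite{ruy}\\
$\gO(-1,-1,-2)$, $\gO(-1,-2,-2)$ & & & \\
\hline
$\gO(-2,-2,-2)$ & $8\pi$ & classified & \cite{uy6,trinoids}\\
\hline
$\gO(-3,-3)$ & $8\pi$ & classified & Theorem~\ref{thm:o33}\\
\hline
$\gI(-4)$, $\gI(-2,-2)$ & $8\pi$ & exact criterion &
Theorems~\ref{thm:one}, \ref{thm:exist}\\
\hline
\end{tabular}
\medskip
\caption{All types with $\TA(f^\#)\le 8\pi$.}\label{tab}
\end{table}

To describe the surfaces of genus one, take real numbers $a,b,\kappa$ and
$\theta\ne0$, and set
\[
 P_1=x^2-ax+\kappa,\qquad
 P_2=\begin{cases}x&\text{for type }\gI(-4),\\
 x^2-bx+\kappa&\text{for type }\gI(-2,-2).\end{cases}
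\]
We require the roots $e_1<\dots<e_N$ of $P_1P_2$ ($N=3$ or $4$) to be \emph{real and
simple}. By \emph{real data} we mean
\begin{equation}\label{eq:real}
 M=\{(x,y)\in\C^2\mid y^2=P_1P_2\},\qquad G=\frac{y}{P_2},\qquad
 Q=\theta\,(x^2-\kappa)\frac{dx^2}{y^2}.
\end{equation}
Put $\rho=|P_1/P_2|^{1/2}$, and put $c=2\theta$ if $N=3$ and $c=2\theta/(a-b)$ if
$N=4$. Let $T_j\in\SL(2,\R)$ be the transfer matrix from $e_j$ to $e_{j+1}$ of the
system
\begin{equation}\label{eq:system}
 \frac{dF}{dx}=c\begin{pmatrix}1&-\rho\\ \rho^{-1}&-1\end{pmatrix}F,
\end{equation}
whose coefficients are integrable.

\begin{theorem}\label{thm:one}
A complete \cmcone{} surface of genus one with $\TA(f^\#)=8\pi$ is congruent to one
with real data. Conversely, real data belong to such a surface if and only if there
are $h_1,\dots,h_N>0$ with
\begin{equation}\label{eq:period}
 T_j\diag(h_j,h_j^{-1})\,{}^tT_j=\diag(h_{j+1},h_{j+1}^{-1})\qquad(1\le j<N).
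\end{equation}
In that case some surface with these data is symmetric about two perpendicular
planes. In particular, every irreducible surface in this class has these symmetries.
\end{theorem}

The off-diagonal entries of \eqref{eq:period} give $N-1$ real equations, with one
auxiliary unknown $h_1$. The Chen--Gackstatter cousins of \cite{ruy} have
$\kappa<0$, and the surfaces of \cite{rs} have $\kappa<0$ and $a+b=0$. The next
theorem gives many other solutions.

\begin{theorem}\label{thm:exist}
{\rm(1)} A once-punctured torus admits a complete conformal \cmcone{} immersion with
$\TA(f^\#)=8\pi$ if and only if it is rectangular. It then admits infinitely many
non-congruent ones with $\kappa>0$.

{\rm(2)} For each integer $m\ge3$ there are at least $\lfloor (m-1)/2\rfloor$
families of surfaces of type $\gI(-2,-2)$ with $\TA(f^\#)=8\pi$, $a-b=2$ and
$a+b\neq0$. Each family contains a surface for every sufficiently small
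$\kappa\ne0$, and the total absolute curvature $\int|K|\,dA$ of this surface tends
to $4\pi(m+1)$ as $\kappa\to0$.
\end{theorem}

The surface determines the function $x$ up to a constant factor (see
Section~\ref{sec:one}). So none of these examples is congruent to one of the earlier
ones. The equations \eqref{eq:period} are transcendental, and we do not determine the
connected components of their solution set.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Surfaces with given data}
The following facts are due to Bryant \cite{Bryant} and Umehara--Yamada
\cite{uy3,uy5}. They are collected in \cite[Sections 1 and 2]{ruy}.

Suppose that $G$ is not constant, and let $\mu_j^\#$ be its branching order at
$p_j$. At each point of $M$ the order of $Q$ equals the branching order of $G$, and
$\mu_j^\#-d_j\ge2$ at each end. If $\overline M$ is a torus, then
\begin{equation}\label{eq:count}
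 \sum_j(\mu_j^\#-d_j)=2\deg G .
\end{equation}

Conversely, let $(G,Q)$ satisfy these conditions on the orders. The complete
\cmcone{} immersions with data $(G,Q)$ are the maps $f=FF^*$ which are single-valued
on $M$, where $F$ is an $\SL(2,\C)$-valued solution on the universal cover of
\[
 dF=\alpha F,\qquad
 \alpha=\begin{pmatrix}G&-G^2\\1&-G\end{pmatrix}\frac{Q}{dG}.
\]
Equivalently, they are the solutions $f\colon M\to H^3$ of the linear equation
\begin{equation}\label{eq:linear}
 df=\alpha f+f\alpha^* .
\end{equation}
A solution exists exactly when the monodromy group of $F$ is conjugate into
$\SU(2)$. It is then unique, or belongs to a family of dimension $1$ or $3$, and is
called \emph{irreducible}, \emph{$\mathcal H^1$-reducible} or
\emph{$\mathcal H^3$-reducible} accordingly. Since $\alpha$ is trace free, any
positive definite solution of \eqref{eq:linear} has constant determinant, and can be
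rescaled to take values in $H^3$.

A rigid motion changes $G$ by an arbitrary M\"obius transformation and preserves
$Q$. The mirror image $\bar f$ has data $(\overline G,\overline Q)$ on the conjugate
Riemann surface.

The secondary Gauss map $g$ is a ratio of two solutions of
\begin{equation}\label{eq:ode}
 u''+r(z)u=0,\qquad r\,dz^2=\tfrac12S(G)+Q,
\end{equation}
where $S$ is the Schwarzian derivative. Its monodromy is the projectivized monodromy
of $F$, and lies in $\PSU(2)$. Suppose that $G$ is unbranched at an end $z=0$, and
that $Q=(\lambda z^{-2}+\cdots)dz^2$ there. The exponents of \eqref{eq:ode} differ by
$\sqrt{1-4\lambda}$, which must be real. Hence
\begin{equation}\label{eq:lambda}
 \lambda\in\R .
\end{equation}

\subsection*{A monotonicity formula}

\begin{lemma}\label{lem:mono}
For each oriented straight line $\Lambda\subset\C$ there is a smooth function
$\delta$ on $H^3$ with the following property. If $\gamma(t)$ is a curve in $M$ and
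$G\circ\gamma$ moves along $\Lambda$ with positive velocity, then
$(\delta\circ f\circ\gamma)'$ is a positive multiple of $\Im Q(\gamma',\gamma')$. If
$0\in\Lambda$, then $\delta$ vanishes on diagonal matrices.
\end{lemma}

\begin{proof}
After a rigid motion, which can be taken diagonal if $0\in\Lambda$, we have
$\Lambda=\R$. Put $\delta(f)=\Im f_{21}$ and $\omega=Q/dG$. Where $G$ is real,
\eqref{eq:linear} gives
\[
 df_{21}=(f_{11}-Gf_{21})\,\omega+(Gf_{21}-G^2f_{22})\,\bar\omega .
\]
Therefore $d\Im f_{21}=(f_{11}-2G\Re f_{21}+G^2f_{22})\Im\omega$ along $\gamma$. The
first factor is positive because $f$ is positive definite.
\end{proof}

When we speak of the value of $Q$ on an arc, we mean $Q(\gamma',\gamma')$.

\section{Surfaces of genus zero with $\TA(f^\#)=8\pi$}\label{sec:zero}

Only the type $\gO(-3,-3)$ remains. We put the ends at $z=0,\infty$ and write
$z=e^{is}$. The differential $Q$ has two zeros, which must be the two simple branch
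points $q_1,q_2$ of $G$. After rescaling $z$ and applying a rigid motion,
\begin{equation}\label{eq:o33}
 G=\Bigl(\frac{z-q_1}{z-q_2}\Bigr)^2,\qquad Q=(A+2B\cos s)\,ds^2
 \qquad(B\ne0,\ A^2\ne4B^2),
\end{equation}
where $A,B\in\C$ and $q_1,q_2$ are the roots of $Bz^2+Az+B$. For $0<\nu<1/2$, define
an operator in $\ell^2(\nu+\Z)$ by
\[
 (J_{\nu,B}\,c)_n=n^2c_n-\frac Bn\bigl((n+1)c_{n-1}+(n-1)c_{n+1}\bigr).
\]

\begin{theorem}\label{thm:o33}
The data \eqref{eq:o33} belong to a complete \cmcone{} surface if and only if $1+A$
is an eigenvalue of $J_{\nu,B}$ for some $\nu\in(0,1/2)$. For every $B\neq0$ and
every such $\nu$, this gives an infinite discrete set of values of $A$. The resulting
surfaces are $\mathcal H^1$-reducible, and they exhaust the surfaces of type
$\gO(-3,-3)$ with $\TA(f^\#)=8\pi$.
\end{theorem}

\begin{proof}
First, the monodromy of $F$ is not $\pm I$. Otherwise $g$ would be single-valued,
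and so would be the modulus of each solution of \eqref{eq:ode} near $\infty$. But
$r=-B/z+O(z^{-2})$. By (A1) of Appendix~\ref{app}, some solution decays along the ray
$Bz>0$ and grows along the same ray after one turn. Hence a surface exists exactly
when the monodromy has eigenvalues $e^{\pm2\pi i\nu}$ with $0<\nu<1/2$, and it is
then $\mathcal H^1$-reducible.

Write $Q=q\,ds^2$. Let $\psi$ be the constant multiple of the column vector with
entries $(z-q_1)^2/z$ and $(z-q_2)^2/z$ for which $\det(\psi',\psi)=q$. Here primes
denote $d/ds$. Then $\psi'''=-\psi'$, and a column $Y$ of $F$ satisfies
\[
 Y'=-w\psi,\qquad w=\det(\psi,Y).
\]
Thus $w'=\det(\psi',Y)$ and $w''=\det(\psi'',Y)-qw$. One more differentiation gives
\begin{equation}\label{eq:third}
 w'''+(1+q)w'+2q'w=0 .
\end{equation}
The map $Y\mapsto w$ is injective, because $w=0$ forces $Y$ to be constant and
everywhere parallel to $\psi$. The monodromy of \eqref{eq:third} has determinant
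$1$. Its eigenvalues are therefore those of the monodromy of $F$, together with $1$.

So a surface exists exactly when \eqref{eq:third} has a nonzero solution
$\sum_{n\in\nu+\Z}c_ne^{ins}$ with $0<\nu<1/2$. Comparing coefficients gives
$J_{\nu,B}\,c=(1+A)c$. Conversely, an eigenvector in $\ell^2$ defines a
distributional solution of \eqref{eq:third} on $\R$, and hence a classical one.

Finally, $J_{\nu,B}=\diag(n^2)+V$ with $V$ bounded, so its resolvent is compact. As
$|n|\to\infty$, the distance from $n^2$ to the other diagonal entries tends to
infinity. For large $|n|$, the circle of radius $\|V\|+1$ about $n^2$ thus avoids the
spectrum of $\diag(n^2)+tV$ for $0\le t\le1$. By continuity of the spectral
projection, it encloses exactly one eigenvalue of $J_{\nu,B}$. The condition
$A^2\ne4B^2$ removes at most two eigenvalues.
\end{proof}

\section{Surfaces of genus one with $\TA(f^\#)=8\pi$}\label{sec:one}

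Let $\overline M=\C/\Gamma$, with flat coordinate $z$, and let $\deg G=2$. By
\eqref{eq:count} there are one or two ends, and
\[
 \operatorname{div}Q=R-2E .
\]
Here $R$ is the ramification divisor of $G$, and $E=2p_1$ or $E=p_1+p_2$.

Let $s_G$ be the sum in $\C/\Gamma$ of the points in a fibre of $G$, and $s_E$ the
sum of the points of $E$. Abel's theorem, applied to $Q/(dG\,dz)$, gives
$2s_E=2s_G$. We use the involutions
\[
 \iota_G(z)=s_G-z,\qquad \iota_E(z)=s_E-z .
\]

\subsection*{The case \boldmath$s_E=s_G$}
Here $E$ is a fibre of $G$, and we may assume that it lies over $\infty$. Then
$Q/dG$ is a holomorphic $1$-form, so
\[
 Q=\theta\,\frac{dG^2}{\sqrt{P(G)}}\qquad(\theta\in\C\setminus\{0\}),
\]
where $P$ is monic with simple roots $a_k$. The type is $\gI(-3)$ if $\deg P=3$, and
$\gI(-2,-2)$ if $\deg P=4$.

\begin{proposition}\label{prop:odd}
This case does not occur.
\end{proposition}

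\begin{proof}
Consider a segment $G=a_1+td$, with $d=a_2-a_1$ and $0<t<1$, which contains no root
of $P$. Its two lifts to $M$ have the same end points, and $Q$ takes opposite values
on them. If $\Im Q$ had no zero, the function $\delta\circ f$ of
Lemma~\ref{lem:mono} would increase strictly along one lift and decrease strictly
along the other. Hence
\begin{equation}\label{eq:pos}
 \theta^2d^4/P(G)>0\quad\text{at some point of the segment.}
\end{equation}

Let $\deg P=3$. By rescaling $G$ we may assume $\theta^2=1$. Then \eqref{eq:pos} says
that $(a_3-G)/d$ is a positive multiple of $d$. If the roots form a triangle, orient
it counterclockwise. The third vertex lies to the left of each side, so all three
side vectors have $\Im d>0$. This is impossible, since their sum is zero. If
$a_1,a_2,a_3$ lie on a line in this order, the first segment gives $a_2-a_1>0$ and
the second gives $a_3-a_2<0$. This is also impossible.

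Let $\deg P=4$. Then $\theta^2>0$ by \eqref{eq:lambda}, and \eqref{eq:pos} becomes
\[
 \frac{a_3-G}{d}\cdot\frac{a_4-G}{d}<0 .
\]
So either $a_3$ and $a_4$ lie strictly on the same side of the line $a_1a_2$, or both
lie on this line, with the segment between them. If no three roots are collinear,
choose $a_1,a_2$ so that their line separates the other two. Otherwise take a line
containing at least three roots, and let $a_1,a_2$ be the first two on it. Either
choice gives a contradiction.
\end{proof}

\subsection*{The case \boldmath$s_E\ne s_G$}
Now $\iota_G$ and $\iota_E$ commute, and their product is a translation by a half
period. So each induces a nontrivial involution of the quotient sphere of the other.
We can therefore choose a coordinate $\sigma$ on $\overline M/\iota_E$, and normalize
$G$, so that
\[
 \sigma\circ\iota_G=-\sigma,\qquad G\circ\iota_E=-G .
\]
The four fixed points of $\iota_G$ lie over $\sigma=0,\infty$. Hence
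$R=\sigma^{-1}(0)+\sigma^{-1}(\infty)$. The divisor $E$ is a fibre of $\sigma$.

\subsubsection*{Surfaces of type $\gI(-1,-1)$}
This type arises when $E$ lies over $0$ or $\infty$.

\begin{proposition}\label{prop:11}
This type does not occur.
\end{proposition}

\begin{proof}
The differential $Q$ is a constant multiple of $\sigma^{\pm1}dz^2$, so
$\iota_G^*Q=-Q$. Near an end, take a coordinate $\zeta$ in which a M\"obius transform
of $G$ equals $\zeta^2$. Then $\iota_G(\zeta)=-\zeta$, so
$Q=(\lambda/\zeta+O(\zeta))\,d\zeta^2$ with $\lambda\ne0$. Equation \eqref{eq:ode}
reads
\[
 \zeta^2u''+\bigl(-\tfrac34+\lambda\zeta+O(\zeta^3)\bigr)u=0 .
\]
A solution $\zeta^{-1/2}(1+u_1\zeta+\cdots)$ would need both $u_1=\lambda$ and
$\lambda u_1=0$. So a logarithm occurs. The monodromy of $g$ is then parabolic, and
cannot lie in $\PSU(2)$.
\end{proof}

\subsubsection*{Surfaces of types $\gI(-4)$ and $\gI(-2,-2)$}
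In the remaining case we rescale $\sigma$ so that $E=\sigma^{-1}(-1)$. Both
$v=\sigma^2$ and $G^2$ are coordinates on the quotient of $\overline M$ by the two
involutions. After rescaling $G$,
\begin{equation}\label{eq:normal}
 G^2=\frac{v-v_1}{v-v_2},\qquad
 Q=\frac{\Theta\,dv^2}{\sigma(\sigma+1)^2(v-v_1)(v-v_2)} ,
\end{equation}
with $\Theta,v_1,v_2\in\C\setminus\{0\}$ and $v_1\neq v_2$. To see this, note that
the zeros and poles of $G$ are the fixed points of $\iota_E$, which are the branch
points of $\sigma$. Also $Q$ is a constant multiple of $\sigma(\sigma+1)^{-2}dz^2$,
since the divisors agree.

There is one end exactly when some $v_j$ equals $1$, and we then arrange that
$v_2=1$. If there are two ends, \eqref{eq:lambda} gives
\begin{equation}\label{eq:Theta}
 \frac{\Theta}{(v_1-1)(v_2-1)}\in\R .
\end{equation}

Write $Q=(\sigma+\sigma^{-1}-2)\,Q_0$, where
\[
 Q_0=\frac{\Theta\,dv^2}{(v-1)^2(v-v_1)(v-v_2)} .
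\]
There is a circle $\ell$ in the $v$-sphere through $1,v_1,v_2$ on which $Q_0$ is
real. Indeed, put $w=1/(v-1)$. If there are two ends, $Q_0$ is a real multiple of
$dw^2/((w-w_1)(w-w_2))$ by \eqref{eq:Theta}, and we take the line through $w_1$ and
$w_2$. If there is one end, $Q_0$ is a complex multiple of $dw^2/(w-w_1)$, and it is
real on exactly one line through $w_1$.

The following is the main step.

\begin{proposition}\label{prop:real}
Either $\ell$ is the unit circle, or $\ell=\R\cup\{\infty\}$ and $v_1,v_2>0$.
\end{proposition}

We first prove two lemmas.

\begin{lemma}\label{lem:rules}
Consider an open arc of a circle through $v_1$ and $v_2$ which contains none of
$0,\infty,v_1,v_2$.
\begin{enumerate}
\item If the arc joins $v_1$ to $v_2$, and $\sigma$ is a branch of $\sqrt v$ omitting
$-1$ on the closed arc, then $Q$ is real at some point of the open arc.
\item Suppose that the arc joins some $v_j$ to $0$ or $\infty$, and that its closure
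avoids $1$. If $\Im Q\ge0$ throughout for one branch of $\sqrt v$, and $\Im Q\le0$
throughout for the other, then $\Im Q\equiv0$ for both.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D=\diag(1,-1)$. Since $\iota_E^*\alpha=D\alpha D$, the map
$f+D(f\circ\iota_E)D$ is a positive definite solution of \eqref{eq:linear}. We rescale
it and use it in place of $f$. Then $f$ is diagonal at the fixed points of $\iota_E$
in $M$, that is, over $v_1$ and $v_2$.

Along the arc, a branch of $G$ moves monotonically on a ray from $0$. The pair
$(\sigma,G)$ determines a point of $\overline M$, so each branch of $\sigma$ gives a
lift to which Lemma~\ref{lem:mono} applies. In (1), $\delta\circ f$ vanishes at both
end points, and we use Rolle's theorem. In (2), $\delta\circ f$ vanishes at the
initial points of the two lifts, and their terminal points coincide. It is
nondecreasing on one lift and nonincreasing on the other, so it is constant on both.
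\end{proof}

For $\Im v>0$ let $\sigma$ be the principal root, and put
\[
 \beta=\arg(v-1),\qquad \varphi=\arg\sigma+2\arg(\sigma+1),\qquad
 \tilde\varphi=\arg\sigma+2\arg(\sigma-1),
\]
using principal arguments. The same formula defines $\varphi$ on
$\C\setminus(-\infty,0]$, and $\varphi(\bar v)=-\varphi(v)$.

\begin{lemma}\label{lem:angles}
Let $\Im v>0$.
\begin{itemize}
\item[(a)] $0<\varphi<\frac32\arg v<\frac32\beta$, and $\varphi<\tilde\varphi$.
\item[(b)] If $|v|\le1$, then $\varphi\le\arg v$. If $|v|\ge1$, then
$\varphi\ge\arg v$ and $\tilde\varphi\le2\beta$.
\item[(c)] If $\arg v\le\psi\le\pi$, the derivative of $\varphi$ in the direction
$e^{i\psi}$ is positive.
\end{itemize}
Consequently $\varphi$ increases strictly with $\Im v$ along any straight line that
crosses the positive real axis transversally.
\end{lemma}

\begin{proof}
Part (a) follows from $0<\arg(\sigma+1)<\arg\sigma<\arg(\sigma-1)$ and
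$\arg v<\beta$. For (b), note that $2\arg(\sigma+1)-\arg\sigma$ has the sign of
$|\sigma|-1$, and that $\varphi+\tilde\varphi=\arg v+2\beta$. The derivative in (c) is
\[
 \Im\Bigl(\frac{e^{i\psi}}{2v}\cdot\frac{3\sigma+1}{\sigma+1}\Bigr).
\]
The second factor has argument in $(0,\arg\sigma)$, so the product has argument in
$(0,\pi)$. The last assertion follows from (c) and $\varphi(\bar v)=-\varphi(v)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:real}]
Suppose first that $\ell=\R\cup\{\infty\}$ and that some $v_j$ is negative. The
negative $v_j$ divide $(-\infty,0)$ into two or three open intervals. One of the two
outer intervals misses $-1$. On it $\sigma=\pm it$ with $t>0$, $t\ne1$, and
$\Im Q=\pm(t-t^{-1})Q_0$. This contradicts Lemma~\ref{lem:rules}(2).

Assume from now on that $\ell$ is neither the real line nor the unit circle. We will
derive a contradiction.

\smallskip
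\emph{Step 1: the position of $v_1$ and $v_2$.}
Let $p$ and $p'$ be the second points of intersection of $\ell$ with
$\R\cup\{\infty\}$ and with the unit circle, respectively. In a case of tangency, the
second point is $1$.

Consider either of the two open arcs of $\ell$ from $v_1$ to $v_2$. If it avoids $0$
and $\infty$, apply Lemma~\ref{lem:rules}(1), choosing $\sigma(1)=1$ if the closed arc
contains $1$. At a point $v\ne1$, the value of $Q$ is real only if
$\sigma+\sigma^{-1}$ is real, that is, if $v>0$ or $|v|=1$. At an interior point
$v=1$, it is real only if $\ell$ has a horizontal or vertical tangent there, by
\eqref{eq:Theta}.

Thus each of the two arcs contains $p'$, or contains $p$ with $p\in[0,\infty]$. It
follows that $p\in[0,\infty]$, and that $p,p'$ separate $v_1$ from $v_2$ on $\ell$.

We may replace $\sigma$ by $1/\sigma$, pass to the mirror image, and, when there are
two ends, interchange $v_1$ and $v_2$. With suitable M\"obius changes of $G$, these
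operations preserve the form \eqref{eq:normal}. The first two permute transitively the
four regions cut out by the real axis and the unit circle. So we may assume that $v_1$
lies on an open arc from $p$ to $p'$ which avoids $1$, and that this arc lies in
\[
 U=\{v\mid \Im v>0,\ |v|>1\}.
\]
Then $p\in[1,\infty]$, and one of the following holds:
\begin{itemize}
\item[(i)] $v_2=1$, or $\Im v_2>0$ and $|v_2|<1$;
\item[(ii)] $\bar v_2\in U$ and $p>1$.
\end{itemize}

\smallskip
\emph{Step 2: the straight line through $v_1$ and $v_2$.}
Let $\beta_0\in(0,\pi]$ be the direction in which $\ell$ leaves $1$ into the upper
half plane, with $\beta_0=\pi$ if $p=1$. Put $\beta_j=\arg(v_j-1)$, with
$\beta_2=\beta_0$ if $v_2=1$. Then
\begin{equation}\label{eq:phase}
 \arg\Theta\equiv\beta_1+\beta_2\pmod\pi .
\end{equation}
For two ends this is \eqref{eq:Theta}. For one end it follows from the reality of
$Q_0$, on letting $v\to1$ along $\ell$.

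With this orientation $\ell$ runs clockwise or is straight. The angle $\arg(v-1)$ is
nonincreasing along it, from $\beta_0$ to $\beta_0-\pi$. By the inscribed angle
theorem, the chord from the earlier of $v_1,v_2$ to the later has direction
$\beta_1+\beta_2-\beta_0$.

Let $\psi=\arg(v_1-v_2)$. Let $I$ be the open segment from $v_2$ to $v_1$, and let
$J=\{v_1+te^{i\psi}\mid t>0\}$. On each of $I$ and $J$, the value of $Q$ is
$\Theta/(\sigma(\sigma+1)^2)$ times a real function of constant sign. The denominator
has argument $\varphi$ for the principal root, and $\tilde\varphi+\pi$ for the other
root. For any $L\equiv\arg\Theta\pmod\pi$, Lemma~\ref{lem:rules} therefore gives:
\begin{itemize}
\item[(I)] $\varphi$ takes a value in $L+\pi\Z$ somewhere on $I$.
\item[(J)] If $J$ lies in the upper half plane, the inequalities $L\le\varphi$ and
$\tilde\varphi\le L+\pi$ cannot both hold throughout $J$.
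\end{itemize}
In (J), the alternative $\Im Q\equiv0$ for both roots is excluded because
$\tilde\varphi-\varphi$ is positive and tends to $0$ at infinity.

\smallskip
\emph{Step 3: case {\rm(i)}.}
Here $0<\beta_1\le\beta_2\le\beta_0\le\pi$ and $\psi=\beta_1+\beta_2-\beta_0$. By
\eqref{eq:phase} we may take $L=\beta_1+\beta_2-\pi$. Then
\[
 L\le\psi\le\beta_1<\pi,\qquad 2\beta_1\le L+\pi .
\]

Suppose that $\psi\le0$. Then $v_2\ne1$, and on $I$ we have
$\arg v<\beta\le\beta_2<\psi+\pi\le\pi$. By Lemma~\ref{lem:angles}(c), $\varphi$
increases from $v_1$ to $v_2$. Hence on $I$
\[
 L\le0<\varphi<\varphi(v_2)\le\arg v_2<\beta_2<L+\pi ,
\]
contrary to (I).

Suppose that $\psi>0$. Since $|v_2|\le1<|v_1|$, we have $J\subset U$. On $J$ the
angle $\beta$ lies between $\psi$ and $\beta_1$, so
$\tilde\varphi\le2\beta_1\le L+\pi$. By (J) there is a point $v_*\in J$ with
$\varphi(v_*)<L$. Then $\arg v_*\le\varphi(v_*)<\psi$, so our line crosses the
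positive real axis. By monotonicity, $L-\pi<0<\varphi<\varphi(v_*)<L$ on $I$. This
again contradicts (I).

\smallskip
\emph{Step 4: case {\rm(ii)}.}
Here $\pi>\beta_0\ge\beta_1>0>\beta_2\ge\beta_0-\pi$, and
\[
 \psi=\beta_1+\beta_2-\beta_0+\pi\in[\beta_1,\pi).
\]
Passing to the mirror image and interchanging $v_1,v_2$ replaces $(\psi,\beta_0)$ by
$(\pi-\psi,\pi-\beta_0)$. So we may assume $\psi\le\beta_0$. Take
$L=\beta_1+\beta_2$. Then
\[
 2\psi\le\psi+\beta_0=L+\pi .
\]
Since $\psi>\arg v_1$, our line crosses the positive real axis, and $\varphi$
increases along it. By Lemma~\ref{lem:angles}(a), applied at $\bar v_2$,
\[
 \varphi(v_2)>2\beta_2\ge\beta_1+\beta_2-\pi=L-\pi .
\]
So (I) forces $\varphi(v_1)>L$, and then $\varphi>L$ on $J$.

It also follows that $2\psi-\pi\le L<\varphi(v_1)<2\arg v_1$. Hence
$0<\psi-\arg v_1<\pi/2$, so $|v|$ increases along $J$ and $J\subset U$. Therefore
$\tilde\varphi\le2\beta\le2\psi\le L+\pi$ on $J$. This contradicts (J).
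\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
By Propositions~\ref{prop:odd} and \ref{prop:11}, the data have the form
\eqref{eq:normal}. Put
\[
 x=\varepsilon\,\frac{\sigma-1}{\sigma+1},\qquad\kappa=\varepsilon^2,
\]
where $\varepsilon=i$ if $\ell$ is the unit circle and $\varepsilon=1$ otherwise. The
divisor of $x$ is $\iota_G(E)-E$, and $\iota_G$ acts by $x\mapsto\kappa/x$.

By Proposition~\ref{prop:real}, the points $\sigma=\pm\sqrt{v_j}$ go to two real
numbers with product $\kappa$, or to $0$ and $\infty$ if $v_j=1$. This gives $M$ and,
after rescaling, $G$ as in \eqref{eq:real}. The function $x^2-\kappa$ has divisor
$R-2E$, which gives the formula for $Q$. The constant $\theta$ is real, because $Q_0$
and $\sigma+\sigma^{-1}$ are both real on the real $x$-axis.

Now consider any real data. They satisfy $\operatorname{div}Q=R-2E$, and a direct
computation gives
\[
 \alpha=c\begin{pmatrix}1&-G\\G^{-1}&-1\end{pmatrix}dx .
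\]
On a lift of $(e_j,e_{j+1})$ we have $G=\epsilon\rho$ for a constant
$\epsilon\in\{\pm1,\pm i\}$. There $\alpha$ is conjugate to the coefficient of
\eqref{eq:system} by $\diag(\epsilon,1)$, and this matrix fixes every diagonal point
of $H^3$.

Suppose that $f$ solves \eqref{eq:linear}. Then so do
\[
 Df(x,-y)D\qquad\text{and}\qquad\overline{f(\bar x,\bar y)} .
\]
These two operations generate a group of order four. Summing over the group and
rescaling, we get a surface with the same data which is symmetric about the
perpendicular planes $\Im f_{21}=0$ and $\Re f_{21}=0$. It is diagonal at each point
$(e_j,0)$, and this gives \eqref{eq:period}.

Conversely, \eqref{eq:period} gives a single-valued solution of \eqref{eq:linear}
along the preimage of $[e_1,e_N]$ in $M$. This graph is a deformation retract of $M$,
so the solution extends to $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:types}]
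By \cite[Table~1]{ruy}, each type in Table~\ref{tab} occurs, and the only other
candidates are $\gI(-3)$ and $\gI(-1,-1)$. Propositions~\ref{prop:odd} and
\ref{prop:11} exclude them.
\end{proof}

\section{New surfaces of genus one}\label{sec:exist}

We prove Theorem~\ref{thm:exist} by solving \eqref{eq:period}. Reflections were used
to reduce period problems in \cite{ruy1,rs}, where the symmetry is imposed from the
start. Below, $(Y_1,Y_2)$ denotes a column solution of \eqref{eq:system}.

\subsection*{Existence of surfaces of type \boldmath$\gI(-4)$}
The torus must be rectangular by Theorem~\ref{thm:one}. Conversely, each rectangular
torus has the form $y^2=x(x-r)(x-1)$ with $0<r<1$, and $r$ and $1-r$ give the same
torus. We may therefore assume
\begin{equation}\label{eq:range}
 r\in(0,\tfrac9{25}]\cup[\tfrac12,\tfrac{16}{25}] .
\end{equation}
Take $a=1+r$, $\kappa=r$ and $\theta=-k^2$, with $k>0$ large. Put
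\[
 L_1=\int_0^r\frac{\sqrt{r-x^2}}{|y|}\,dx,\qquad
 L_2=\int_{\sqrt r}^1\frac{\sqrt{x^2-r}}{|y|}\,dx .
\]

\begin{lemma}\label{lem:ratio}
Under \eqref{eq:range}, $L_1/L_2$ is not an even integer.
\end{lemma}

\begin{proof}
On $(0,r)$ we have
\[
 r<\frac{r-x^2}{1-x}=2-(1-x)-\frac{1-r}{1-x}\le2-2\sqrt{1-r}.
\]
On $(\sqrt r,1)$ the function $(x+\sqrt r)/(x(x-r))$ decreases, and so
\[
 \frac{x-\sqrt r}{1-\sqrt r}<\frac{x^2-r}{x(x-r)}<1 .
\]
Integration gives
\[
 \pi\sqrt r<L_1<\pi\sqrt{2-2\sqrt{1-r}},\qquad
 \frac\pi2\sqrt{1-\sqrt r}<L_2<2\sqrt{1-\sqrt r}.
\]
Hence
\[
 \frac{\pi^2r}{4(1-\sqrt r)}<\Bigl(\frac{L_1}{L_2}\Bigr)^2
 <\frac{8(1-\sqrt{1-r})}{1-\sqrt r}.
\]
Both bounds increase with $r$. The upper bound equals $4$ at $r=9/25$ and $16$ at
$r=16/25$. The lower bound exceeds $4$ at $r=1/2$. So $L_1/L_2$ lies in $(0,2)$ or in
$(2,4)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}(1)]
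Let $k_n=(2n+1)\pi/(4L_2)$. Suppose that $\sin2k_nL_1\to0$. Taking differences of
consecutive arguments shows that $L_1/L_2$ is an integer, and it must then be even.
This contradicts Lemma~\ref{lem:ratio}. So there is a small $\eta>0$ such that, for
infinitely many $n$,
\[
 |\sin2kL_1|\ge\eta\qquad\text{on }K_n=[k_n-\eta,k_n+\eta].
\]
We show that each such $K_n$ with $n$ large contains a solution.

On $[0,r]$ put $G=\rho=\tan t$, with $0\le t\le\pi/2$. There is no umbilic point over
this interval, so $Q=k^2W(t)\,dt^2$ with $W$ smooth and positive on $[0,\pi/2]$.
Moreover $\int\sqrt W\,dt=L_1$. The function $u=Y_1\cos t-Y_2\sin t$ satisfies
\[
 u_t=-Y_1\sin t-Y_2\cos t,\qquad u_{tt}+(1+k^2W)u=0 .
\]
The transfer matrix of this equation differs from $T_1^{-1}$ only by an interchange of
rows and by signs of rows and columns. By (A2), the product of the four entries of
$T_1^{-1}=(t_{ij})$ is $-\frac14\sin^22kL_1+O(1/k)$, which is negative on $K_n$. So
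the first equation of \eqref{eq:period} is solved by
\[
 h_2=\bigl(-t_{12}t_{22}/(t_{11}t_{21})\bigr)^{1/2}
\]
and the resulting $h_1$. This $h_2$ is a positive continuous function on $K_n$.

On $[r,1]$ we have $\rho^2=1+r-x-r/x$. Use the variable
$z=\int_r^xdx/\rho\in[0,z_1]$, of which $x$ is a smooth function. Then $X=Y_2$
satisfies
\[
 X_z=2\theta Y_1,\qquad X_{zz}=k^2VX,\qquad V=r/x^2-1 .
\]
The function $V$ changes from positive to negative at a single simple zero. The
integral of $\sqrt{-V}\,dz$ over the set where $V<0$ is $L_2$.

Let $X_1,X_2$ be the solutions with $(X,X_z)=(1,0)$ and $(0,1)$ at $z=0$. The second
equation of \eqref{eq:period} has a solution $h_3$ exactly when
\begin{equation}\label{eq:last}
 h_2^{-1}X_1X_1'+4\theta^2h_2\,X_2X_2'=0\qquad\text{at }z=z_1 .
\end{equation}
At the two end points of $K_n$, the function $\cos2kL_2$ takes the opposite values
$\pm\sin2\eta L_2$. By (A3), both terms of \eqref{eq:last} have the sign of
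$\cos2kL_2$ at these two points. Hence \eqref{eq:last} has a root in $K_n$.

We have obtained surfaces for an unbounded set of $\theta$. A congruence between two
of them preserves $|Q|$ and induces one of the finitely many conformal or
anticonformal automorphisms of $M$. So there are infinitely many congruence classes.
\end{proof}

\subsection*{Existence of surfaces of type \boldmath$\gI(-2,-2)$}
We take
\[
 a=1-\cos\tau,\qquad b=-1-\cos\tau,\qquad \theta=\frac{1-\mu^2}4
 \qquad(0<\tau<\pi/2,\ \mu>1),
\]
so that $c=\theta$, and we let $\kappa\to0$. The torus then degenerates into two
spheres joined at two nodes. Traizet \cite{Traizet} opened nodes to construct
\cmcone{} surfaces from horosphere packings. Here the real system \eqref{eq:system}
allows a direct argument.

\begin{proof}[Proof of Theorem~\ref{thm:exist}(2)]
All limits below are locally uniform in $(\tau,\mu)$. As $\kappa\to0$ we have
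$e_1\to b$ and $e_4\to a$, while $e_2,e_3$ are asymptotic to $\kappa/a,\kappa/b$ in
some order.

Put $\eta=e_3-e_2$ and $h=|a/b|^{1/2}=\tan(\tau/2)$. At $x=e_2+\eta s$, with $0<s<1$,
we have $\rho=(h+o(1))\,(s/(1-s))^{\pm1/2}$. Therefore
\[
 T_2=\begin{pmatrix}1&0\\0&1\end{pmatrix}
 +\theta\eta\left[\begin{pmatrix}1&-\pi h/2\\ \pi/(2h)&-1\end{pmatrix}+o(1)\right].
\]
It follows that the middle equation of \eqref{eq:period} has a unique positive
solution $(h_2,h_3)$. This solution is continuous in the parameters and tends to
$(h,h)$.

The other two equations ask for a zero of the map $\Phi_\kappa(\tau,\mu)\in\R^2$ whose
components are the off-diagonal entries of
\[
 T_3\diag(h_3,h_3^{-1})\,{}^tT_3\qquad\text{and}\qquad
 T_1^{-1}\diag(h_2,h_2^{-1})\,{}^tT_1^{-1}.
\]
Parametrize either outer interval affinely by $s\in(0,1)$. Then $\rho$ converges to
$((a-x)/(x-b))^{1/2}$, and $\rho^{\pm1}$ are bounded by a constant times
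$(s(1-s))^{-1/2}$. So the coefficients of \eqref{eq:system} converge in $L^1$. Hence
$\Phi_\kappa\to\Phi_0$, where $\Phi_0$ is obtained by transporting $\diag(h,h^{-1})$
from $x=0$ to $x=a$ and to $x=b$ with the limit system.

To compute $\Phi_0$, put $x=\cos t-\cos\tau$, so that $\rho=\tan(t/2)$. The function
$u=Y_1\cos\frac t2-Y_2\sin\frac t2$ satisfies
\[
 u'=-\tfrac12\bigl(Y_1\sin\tfrac t2+Y_2\cos\tfrac t2\bigr),\qquad
 u''+\tfrac14\mu^2u=0 .
\]
Let $H$ be the sum of $u^2$ over the two columns of the solution which equals
$\diag(h^{1/2},h^{-1/2})$ at $t=\tau$. Then $\Phi_0=(-H'(0),H'(\pi))$ and
$H'''=-\mu^2H'$. At $t=\tau$ we find
\[
 H=\sin\tau,\qquad H'=\cos\tau,\qquad
 H''=\cos\tau\Bigl(\cot\tau-\frac{\mu^2-1}2\tan\tau\Bigr).
\]
Define $\phi\in(0,\pi)$ by $\mu\cot\phi=\cot\tau-\frac12(\mu^2-1)\tan\tau$, and put
$\chi(\tau,\mu)=\mu\tau-\phi$. Then $H'(t)=(\cos\tau/\sin\phi)\sin(\mu t-\chi)$, and
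so
\[
 \Phi_0=\frac{\cos\tau}{\sin\phi}\,\bigl(\sin\chi,\ \sin(\mu\pi-\chi)\bigr).
\]

Let $\mu=m\ge3$ be an integer, and let $j\ge0$ be an integer with $j+1<m/2$. There are
$\lfloor(m-1)/2\rfloor$ such $j$. The function $\chi-j\pi$ is positive at
$\tau=(j+1)\pi/m$. If $j\ge1$, it is negative at $\tau=j\pi/m$. If $j=0$, it is
negative for small $\tau$, because
\[
 m\cot\phi-m\cot m\tau=-\tfrac16(m^2-1)\tau+O(\tau^3).
\]
Being analytic, it changes sign at an isolated zero $\tau_j\in(j\pi/m,(j+1)\pi/m)$.

The map $(\chi-j\pi,\,\mu-m)$ thus has local degree $\pm1$ at $(\tau_j,m)$. The same
holds for $\Phi_0$, which differs from it by a local diffeomorphism of the target and
a positive factor. Hence, for all small $\kappa\ne0$, the map $\Phi_\kappa$ has a
zero, and these zeros can be chosen to tend to $(\tau_j,m)$. Theorem~\ref{thm:one}
now gives the surfaces. They have $a+b=-2\cos\tau\ne0$.

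Finally, the metric $|K|\,ds^2$ has curvature $1$. Its cone angles are $4\pi$ at the
four umbilic points and $2\pi\mu$ at the two ends. By the Gauss--Bonnet formula its
area is $4\pi(\mu+1)$, which tends to $4\pi(m+1)$.
\end{proof}

\appendix
\section{}\label{app}

We state the three results from \cite{Olver} that were used above.

\smallskip
\noindent(A1) \emph{An irregular singular point} (Chapter~7, \S\S1--2, in the variable
$\zeta$). Let $r$ be holomorphic near $\infty$, with $r=-B/z+O(z^{-2})$ and $B\ne0$.
Put $\zeta=\sqrt{Bz}$. Then $u''+ru=0$ has a solution asymptotic to
$\zeta^{1/2}e^{-2\zeta}$ as $\zeta\to\infty$ with $|\arg\zeta|\le\pi$.

\smallskip
\noindent(A2) \emph{The Liouville--Green approximation} (Chapter~6). Let $W$ be smooth
and positive on a compact interval, and let $L=\int\sqrt W$. As $k\to\infty$, the
diagonal entries of the transfer matrix of $u''+(1+k^2W)u=0$ have product
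$\cos^2kL+O(1/k)$. Since the determinant is $1$, the other two entries have product
$-\sin^2kL+O(1/k)$.

\smallskip
\noindent(A3) \emph{A simple turning point} (Chapter~11, \S3). Let $V$ be smooth on
$[0,z_1]$, positive on $[0,z_0)$ and negative on $(z_0,z_1]$, with $V'(z_0)\ne0$. Put
\[
 L_0=\int_0^{z_0}\sqrt V\,dz,\qquad L=\int_{z_0}^{z_1}\sqrt{-V}\,dz,\qquad
 \omega=kL+\frac\pi4,
\]
and write $[X]=(|V|^{1/4}X,\ k^{-1}|V|^{-1/4}X')$. As $k\to\infty$, the equation
$X''=k^2VX$ has real solutions $X_\pm$ with
\begin{align*}
 [X_-](0)&=\tfrac12e^{-kL_0}\bigl((1,1)+o(1)\bigr), &
 [X_-](z_1)&=(\sin\omega,\cos\omega)+o(1),\\
 [X_+](0)&=e^{kL_0}\bigl((1,-1)+o(1)\bigr), &
 [X_+](z_1)&=(\cos\omega,-\sin\omega)+o(1).
\end{align*}
So a nonzero real solution with $X(0)=0$ or $X'(0)=0$ is a multiple of
$X_-+O(e^{-2kL_0})X_+$. For such a solution, $X(z_1)X'(z_1)$ has the sign of
$\sin2\omega=\cos2kL$, provided that $k$ is large and $\cos2kL$ stays away from zero.

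\begin{thebibliography}{99}
\bibitem{Bryant} R.~Bryant, \emph{Surfaces of mean curvature one in hyperbolic space},
Ast\'erisque \textbf{154--155} (1987), 321--347.
\bibitem{trinoids} S.~Fujimori, Y.~Kawakami, M.~Kokubu, W.~Rossman, M.~Umehara and
K.~Yamada, \emph{CMC-1 trinoids in hyperbolic 3-space and metrics of constant
curvature one with conical singularities on the 2-sphere}, Proc. Japan Acad. Ser.~A
\textbf{87} (2011); arXiv:1008.3734.
\bibitem{Hille} E.~Hille, \textsc{Ordinary Differential Equations in the Complex
Domain}, Wiley, 1976.
\bibitem{Lopez} F.~J.~L\'opez, \emph{The classification of complete minimal surfaces
with total curvature greater than $-12\pi$}, Trans. Amer. Math. Soc. \textbf{334}
(1992), 49--74.
\bibitem{Olver} F.~W.~J.~Olver, \textsc{Asymptotics and Special Functions}, Academic
Press, 1974.
\bibitem{rs} W.~Rossman and K.~Sato, \emph{Constant mean curvature surfaces with two
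ends in hyperbolic space}, Experiment. Math. \textbf{7} (1998), 101--119.
\bibitem{ruy1} W.~Rossman, M.~Umehara and K.~Yamada, \emph{Irreducible constant mean
curvature 1 surfaces in hyperbolic space with positive genus}, T\^ohoku Math. J.
\textbf{49} (1997), 449--484.
\bibitem{ruy} \bysame, \emph{Mean curvature 1 surfaces in hyperbolic 3-space with low
total curvature I}, Hiroshima Math. J. \textbf{34} (2004), 21--56; arXiv:math/0008015.
\bibitem{survey} \bysame, \emph{Period problems for mean curvature one surfaces in
$H^3$ (with application to surfaces of low total curvature)}, arXiv:0805.3761.
\bibitem{Traizet} M.~Traizet, \emph{Opening nodes on horosphere packings},
arXiv:1403.7956.
\bibitem{uy3} M.~Umehara and K.~Yamada, \emph{Surfaces of constant mean curvature $c$
in $H^3(-c^2)$ with prescribed hyperbolic Gauss map}, Math. Ann. \textbf{304} (1996),
203--224.
\bibitem{uy5} \bysame, \emph{A duality on CMC-1 surfaces in hyperbolic space, and a
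hyperbolic analogue of the Osserman inequality}, Tsukuba J. Math. \textbf{21} (1997),
229--237.
\bibitem{uy6} \bysame, \emph{Metrics of constant curvature 1 with three conical
singularities on the 2-sphere}, Illinois J. Math. \textbf{44} (2000), 72--94.
\end{thebibliography}
\end{document}
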